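# Rough invariance principles under sharp conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopusanschi and Simon proved that hidden Markov paths with moments of all orders converge in Hölder rough path topology to a Brownian motion with an area anomaly. We replace their moment assumptions by necessary and sufficient tail conditions, for all regenerative paths, in both the Hölder and the $p$-variation topology. We then dispense with regeneration. Convergence in $p$-variation holds under the Dedecker–Rio criterion, hence under the Doukhan–Massart–Rio mixing condition, with no extra moments. For strongly mixing sequences we find the exact condition for Hölder convergence; this improves the known result even for real-valued partial sums. The main tool is a jump inequality for iterated sums of arbitrary square-integrable sequences.

## 1. Setting and results

### 1.1 Notation

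Throughout, $p>2$, $0<\gamma<1/2$, and $q>2$ is defined by
$$1/q=1/2-\gamma .$$

Let $G=\mathbb R^d\times\mathbb R^{d\times d}$, with
$$(a,A)(b,B)=(a+b,\,A+B+a\otimes b),\qquad \|(a,A)\|=\max\big(|a|,\sqrt{2|A|}\big),$$
where $|\cdot|$ is the Euclidean norm. Both $\|gh\|$ and $\|g\pm h\|$ are at most $\|g\|+\|h\|$.

A *path* is a continuous $G$-valued function $\mathbf x$ starting at the identity. Put $\mathbf x_{s,t}=\mathbf x_s^{-1}\mathbf x_t$ and
$$\|\mathbf x\|_{p\text{-var}}^p=\sup_{\pi}\sum_{[s,t]\in\pi}\|\mathbf x_{s,t}\|^p,\qquad \|\mathbf x\|_{\gamma}=\sup_{s<t}\frac{\|\mathbf x_{s,t}\|}{(t-s)^\gamma},$$
where $\pi$ runs over finite partitions. Replacing $\mathbf x_{s,t}$ by $\mathbf x_{s,t}-\mathbf y_{s,t}$ defines distances $d_{p\text{-var}}$ and $d_\gamma$. For $p<3$ and $\gamma>1/3$ they induce the usual rough path topologies [FV, Chapter 8].

For a random path $\mathbf X=(X,\mathbb X)$ on $[0,\infty)$ set
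$$\mathbf X^n_t=(n^{-1/2}X_{nt},\,n^{-1}\mathbb X_{nt}),\qquad 0\le t\le1 .$$
The limits are
$$\mathbf B^{\Sigma,\Theta}_t=\Big(B_t,\ \int_0^tB\otimes dB+t\Theta\Big),$$
where $B$ is a Brownian motion with covariance $\Sigma$ and the integral is Itô's. They are a.s. Hölder of every order below $1/2$. When $\mathbf X$ is geometric, the matrices below satisfy $\Theta+\Theta^{\mathsf T}=\Sigma$. The limit is then the Stratonovich lift of $B$ with area anomaly $\Gamma=(\Theta-\Theta^{\mathsf T})/2$.

We write $\mathbf X^n\Rightarrow\mathbf B$ *in $p$-variation*, or *in $\gamma$-Hölder topology*, if there are copies on one probability space whose distance tends to $0$ in probability. For processes in a separable space such as $C^{0,\gamma\text{-Höl}}$, this is ordinary convergence in law.

A *piece* is a path on $[0,1]$. Pieces $\mathbf F_k$ are concatenated by $\mathbf X_{k-1+t}=\mathbf X_{k-1}\mathbf F_k(t)$. We write
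$$\mathbf F_k(1)=(\xi_k,a_k),\qquad S_k=\xi_1+\dots+\xi_k,\qquad S_{j,k}=S_k-S_j .$$
Linear interpolation corresponds to $\mathbf F_k(t)=(t\xi_k,\frac{t^2}2\xi_k\otimes\xi_k)$. Both norms of this piece equal $|\xi_k|$.

For a stationary sequence $(\mathbf F_k)_{k\in\mathbb Z}$, put $\alpha(0)=1$ and, for $j\ge1$,
$$\alpha(j)=\sup\{|P(A\cap A')-P(A)P(A')|:\ A\in\sigma(\mathbf F_k,k\le0),\ A'\in\sigma(\mathbf F_k,k\ge j)\}.$$
For $0<u<1$ let $\alpha^{-1}(u)=\#\{j\ge0:\alpha(j)>u\}$ and $Q_Z(u)=\inf\{x\ge0:P(|Z|>x)\le u\}$.

### 1.2 Previous results

**Hidden Markov and regenerative paths.** Lopusanschi and Simon [LS] prove Hölder convergence for pieces driven by a countable Markov chain. They assume moments of all orders for the return time and the pieces, and ask for an extension to $\alpha$-mixing processes. They rely on the rough Donsker theorem of [BFH], which needs a moment of order strictly larger than $q$.

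The strongest later result I know in this direction is Orenshtein's [Or]. It gives $p$-variation convergence for polygonal regenerative processes with $E[T(1+\Xi^2)]<\infty$. Here $T$ is the duration of a cycle and $\Xi$ is its maximal displacement.

**The first level alone.** For real stationary sequences, Donsker's theorem holds if $\xi_0E(S_n\mid\text{past})$ converges in $L^1$ (Dedecker–Rio [DR]). In particular it holds if $\int_0^1\alpha^{-1}Q_{\xi_0}^2<\infty$ (Doukhan–Massart–Rio [DMR]). The latter condition is essentially optimal already for the central limit theorem [DMR, Br].

For centred i.i.d. real steps, $\gamma$-Hölder convergence is equivalent to $x^qP(|\xi_0|>x)\to0$ (Račkauskas–Suquet [RS]). For mixing real steps, Giraudo [Gi] proves it when
$$x^{q-1}\int_0^1Q_{\xi_0}(u)\,\mathbf 1\{\alpha^{-1}(u)Q_{\xi_0}(u)>x\}\,du\to0\qquad(x\to\infty).\tag{1}$$

**Other structures.** Rough invariance principles are also known for martingales [CF], in the Kipnis–Varadhan setting [DOP], for random conductances [BBOS], for nonuniformly expanding maps [KKM], and for functions of Gaussian sequences [EKP]. An almost sure version holds under stronger mixing assumptions [FK]. Galton and Melbourne [GM] identify the limit of iterated sums, in the uniform topology, under an $L^1$ Gordin criterion. The Green–Kubo form of the limit is known [EFO]. I do not claim that the theorems below contain the results in this paragraph.

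### 1.3 New results

**Theorem A (regenerative paths).** Let $\mathbf X$ be the concatenation of i.i.d. cycles $\mathbf e_k:[0,T_k]\to G$ with $T_k\ge1$. Write $\mathbf e_1(T_1)=(Y,A)$. Assume
$$\mu=ET_1<\infty,\qquad E|Y|^2+E|A|<\infty,\qquad EY=0,$$
and put $\Sigma=E[Y\otimes Y]/\mu$ and $\Theta=EA/\mu$. Then:

1. $\mathbf X^n\Rightarrow\mathbf B^{\Sigma,\Theta}$ in $p$-variation **if and only if** $x^2P(\|\mathbf e_1\|_{p\text{-var}}>x)\to0$ as $x\to\infty$.
2. $\mathbf X^n\Rightarrow\mathbf B^{\Sigma,\Theta}$ in $\gamma$-Hölder topology **if and only if** $x^qP(\|\mathbf e_1\|_\gamma>x)\to0$ as $x\to\infty$.

Apart from centring, the standing moment assumptions say only that the expectations defining the limit exist.

Part 1 contains Orenshtein's theorem. Indeed, on a polygonal cycle, $\|(\mathbf e_1)_{s,t}\|^2$ is at most $4\Xi$ times the length travelled in $[s,t]$, so $\|\mathbf e_1\|^2_{p\text{-var}}\le8T\Xi^2$. For bounded steps, $ET^2<\infty$ now suffices, whereas his condition requires $ET^3<\infty$ when $\Xi$ is comparable to $T$.

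**Corollary (hidden Markov paths).** Let $(R_k)$ be an irreducible positive recurrent chain on a countable set, with any initial law. Let $T$ be the return time to a fixed state, for the chain started there. Given $(R_k)$, let the pieces $\mathbf F_k$ be independent, with laws depending only on the state $R_k$. Assume $\xi_k$ is centred in the stationary regime. Then the convergence in Theorem A, with excursions as cycles, holds

* in $p$-variation, if $ET^2<\infty$ and $\sup_iE(\|\mathbf F_1\|^2_{p\text{-var}}\mid R_1=i)<\infty$;
* in $\gamma$-Hölder topology, if $ET^{1+q/2}<\infty$ and $\sup_iE(\|\mathbf F_1\|^q_\gamma\mid R_1=i)<\infty$.

This contains both main theorems of [LS].

For the next theorem, let $\phi$ be an invertible ergodic measure-preserving map and let $\mathcal M_k=\phi^{-k}\mathcal M_0$ be an increasing filtration. Write $E_k=E(\cdot\mid\mathcal M_k)$.

**Theorem B (Dedecker–Rio criterion).** Let $\mathbf F_k=\mathbf F_0\circ\phi^k$, where $\mathbf F_0$ is an $\mathcal M_0$-measurable piece with $E\|\mathbf F_0\|_{p\text{-var}}^2<\infty$ and $E\xi_0=0$. Assume that
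$$\xi_0\otimes E_0S_n\quad\text{converges in }L^1.\tag{DR}$$
Then $\mathbf X^n\Rightarrow\mathbf B^{\Sigma,\Theta}$ in $p$-variation, where
$$\Lambda=\sum_{k\ge1}E[\xi_0\otimes\xi_k],\qquad\Sigma=E[\xi_0\otimes\xi_0]+\Lambda+\Lambda^{\mathsf T},\qquad\Theta=Ea_0+\Lambda .\tag{2}$$

For polygonal paths these are the hypotheses of the classical theorem of [DR], in vector form, and the conclusion holds for every $p>2$.

**Theorem C (strong mixing).** Let $(\mathbf F_k)$ be stationary, with $\alpha(j)\to0$ and $E\xi_0=0$. The limit below is given by (2).

1. If $E\|\mathbf F_0\|^2_{p\text{-var}}<\infty$ and $\int_0^1\alpha^{-1}Q_{\xi_0}^2<\infty$, then $\mathbf X^n\Rightarrow\mathbf B^{\Sigma,\Theta}$ in $p$-variation.
2. Let $Q$ be the quantile function of $\|\mathbf F_0\|_\gamma$. Then $\mathbf X^n\Rightarrow\mathbf B^{\Sigma,\Theta}$ in $\gamma$-Hölder topology if
$$\lim_{u\to0}u^{2/q}\,\alpha^{-1}(u)\,Q(u)^2=0.\tag{M}$$
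3. Condition (M) is sharp for every mixing rate and every square-integrable tail. Let $\bar\alpha(j)\downarrow0$ with $\bar\alpha(0)=1$, and let $\bar Q\in L^2(0,1)$ be nonnegative and nonincreasing. Suppose $(\bar\alpha,\bar Q)$ violates (M). Then there is a centred real function of a stationary countable Markov chain, with $\alpha\le\bar\alpha$ and $Q\le\bar Q$, whose polygonal process has no Brownian limit in $\gamma$-Hölder topology.

Condition (1) implies $u\,\alpha^{-1}(u)^{q-1}Q(u)^q\to0$, while (M) says $u\,\alpha^{-1}(u)^{q/2}Q(u)^q\to0$. For bounded steps, the required rate drops from $\alpha(j)=o(j^{-(q-1)})$ to the optimal $o(j^{-q/2})$, and the conclusion now includes the area. Theorem C answers the question in [LS].

All the convergence statements survive a change of an initial segment of the path (Lemma 4). This covers delayed regeneration, and aperiodic positive Harris chains started out of equilibrium.

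## 2. A jump inequality

No stationarity is assumed in this section. Let $\xi_1,\dots,\xi_n$ be square-integrable random vectors adapted to a filtration $(\mathcal M_k)_{0\le k\le n}$. Put
$$\theta_k=E_kS_{k,n},\qquad K=\sum_{k=1}^nE\big(|\xi_k|^2+2|\xi_k||\theta_k|\big).$$
Expanding the square gives $E|S_n|^2\le K$.

Let $a_k$ be integrable random matrices and $g_k=(\xi_k,a_k)$. Let $N_n(x)$ be the largest number of non-overlapping integer intervals $[s,t]\subset[0,n]$ with $\|g_{s+1}\cdots g_t\|>x$.

**Theorem D.** For every $x>0$,
$$x^2\,EN_n(x)\le18\Big(K+\sum_{k=1}^nE|a_k|\Big).$$

For martingales, inequalities of this type go back to Lépingle and Bourgain; see [MSZ], and [CF, KZ] for the second level. Our proof uses Skorokhod reflection, whose link with variation estimates appears in [GŁ]. It also uses the summation by parts behind the maximal inequality of [DR]. The new step is to combine them and to reflect twice, once at each level.

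Given vectors $y_1,\dots,y_n$ in a Euclidean space, their *reflection at radius $\rho$* is the pair $(z,l)$ defined by
$$z_0=0,\qquad z_k=\Pi_\rho(z_{k-1}+y_k),\qquad l_k=z_{k-1}+y_k-z_k ,$$
where $\Pi_\rho$ is the projection onto the closed ball of radius $\rho$ about $0$. Write $\Delta z_k=z_k-z_{k-1}$. Since $\Pi_\rho$ is a contraction,
$$|z_k|\le\rho,\qquad|\Delta z_k|\le|y_k|,\qquad y_k=\Delta z_k+l_k .$$
If $l_k\ne0$ then $z_k=\rho\,l_k/|l_k|$. Hence $|z_{k-1}+y_k|^2\ge|z_k|^2+2\rho|l_k|$ for every $k$. Summing,
$$2\rho\sum_k|l_k|\le\sum_k\big(|y_k|^2+2\langle z_{k-1},y_k\rangle\big).\tag{3}$$

If $h$ is bounded and adapted with $h_0=0$, summation by parts gives
$$E\sum_k\langle h_{k-1},\xi_k\rangle=E\sum_k\langle\Delta h_k,S_{k,n}\rangle=E\sum_k\langle\Delta h_k,\theta_k\rangle.\tag{4}$$

**Lemma 1.** Let $(z,l)$ be the reflection of $(\xi_k)$ at radius $\lambda$. Let $b_k$ be adapted vectors with $|b_k|\le M$. Let $(w,m)$ be the reflection at radius $\rho$ of the matrices
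$$y_k=z_{k-1}\otimes\xi_k-\Delta z_k\otimes b_k .$$
Then
$$E\sum_k|l_k|\le\frac K{2\lambda},\qquad E\sum_k|m_k|\le\frac{(\lambda+M)^2K}{2\rho}+\sum_kE|\xi_k||\theta_k-b_k| .$$

*Proof.* The first bound follows from (3), from (4) with $h=z$, and from $|\Delta z_k|\le|\xi_k|$.

For the second, take $h_k=w_k^{\mathsf T}z_k$. Then
$$\langle w_{k-1},z_{k-1}\otimes\xi_k\rangle=\langle h_{k-1},\xi_k\rangle,\qquad\Delta h_k=w_{k-1}^{\mathsf T}\Delta z_k+(\Delta w_k)^{\mathsf T}z_k .$$
Also $|\Delta w_k|\le|y_k|\le(\lambda+M)|\xi_k|$. By (4),
$$\begin{aligned}E\sum_k\langle w_{k-1},y_k\rangle&=E\sum_k\Big(\langle w_{k-1}^{\mathsf T}\Delta z_k,\theta_k-b_k\rangle+\langle(\Delta w_k)^{\mathsf T}z_k,\theta_k\rangle\Big)\\&\le\rho\sum_kE|\xi_k||\theta_k-b_k|+\lambda(\lambda+M)\sum_kE|\xi_k||\theta_k| .\end{aligned}$$
Insert this into (3), applied to $(w,m)$. ∎

*Proof of Theorem D.* Use Lemma 1 with $\lambda=x/\sqrt{18}$, $\rho=\lambda^2$, $b=0$ and $M=0$. Suppose that
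$$\sum_{s<k\le t}|l_k|\le\lambda,\qquad\sum_{s<k\le t}(|m_k|+|a_k|)\le\lambda^2.\tag{5}$$
Then $|S_{j,t}|\le3\lambda$ for $s\le j\le t$.

The second component of $g_{s+1}\cdots g_t$ is $\sum_{s<k\le t}(a_k+S_{s,k-1}\otimes\xi_k)$. Since $S_{s,k-1}=z_{k-1}-z_s+\sum_{s<j<k}l_j$, it equals
$$w_t-w_s+\sum_{s<k\le t}(m_k+a_k)-z_s\otimes S_{s,t}+\sum_{s<j\le t}l_j\otimes S_{j,t}.$$
Its norm is at most $(2+1+3+3)\lambda^2$. So $\|g_{s+1}\cdots g_t\|\le\sqrt{18}\,\lambda=x$.

Every interval counted by $N_n(x)$ therefore violates (5). Hence
$$N_n(x)\le\lambda^{-1}\sum_k|l_k|+\lambda^{-2}\sum_k(|m_k|+|a_k|).$$
By Lemma 1, the expectation is at most $\lambda^{-2}(K/2+K/2+\sum_kE|a_k|)$. ∎

## 3. From uniform to rough path convergence

For a path on $[0,1]$ put
$$\operatorname{var}_\delta(\mathbf x)^p=\sup_\pi\sum_{[s,t]\in\pi}(\|\mathbf x_{s,t}\|\wedge\delta)^p,\qquad\operatorname{hol}_\delta(\mathbf x)=\sup_{0<t-s\le\delta}\frac{\|\mathbf x_{s,t}\|}{(t-s)^\gamma}.$$
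These functionals and the two distances are lower semicontinuous for the uniform topology, hence measurable. Consider the conditions
$$\lim_{\delta\to0}\limsup_nP(\operatorname{var}_\delta(\mathbf X^n)>\varepsilon)=0\quad\text{for all }\varepsilon>0,\tag{V}$$
$$\lim_{\delta\to0}\limsup_nP(\operatorname{hol}_\delta(\mathbf X^n)>\varepsilon)=0\quad\text{for all }\varepsilon>0.\tag{H}$$
By scaling,
$$\operatorname{hol}_\delta(\mathbf X^n)=n^{-1/q}\sup\Big\{\frac{\|\mathbf X_{s,t}\|}{(t-s)^\gamma}:\ 0\le s<t\le n,\ t-s\le\delta n\Big\}.$$

**Lemma 2.** Suppose $\mathbf X^n$ converges in law to $\mathbf B=\mathbf B^{\Sigma,\Theta}$ in the uniform topology. Then (V) implies convergence in $p$-variation, and (H) implies $\gamma$-Hölder convergence. Conversely, $\gamma$-Hölder convergence to $\mathbf B$ implies (H).

*Proof.* By Skorokhod representation we may assume $\epsilon_n=\sup_{s<t}\|\mathbf X^n_{s,t}-\mathbf B_{s,t}\|\to0$ a.s. We have
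$$d_{p\text{-var}}(\mathbf X^n,\mathbf B)\le\operatorname{var}_\delta(\mathbf X^n)+\operatorname{var}_\delta(\mathbf B)\quad\text{when }\epsilon_n\le\delta,$$
$$d_\gamma(\mathbf X^n,\mathbf B)\le\operatorname{hol}_\delta(\mathbf X^n)+\operatorname{hol}_\delta(\mathbf B)+\delta^{-\gamma}\epsilon_n .$$
Both moduli of $\mathbf B$ vanish as $\delta\to0$, because $\mathbf B$ is Hölder of every order below $1/2$. For the converse, use $\operatorname{hol}_\delta(\mathbf X^n)\le\operatorname{hol}_\delta(\mathbf B)+d_\gamma(\mathbf X^n,\mathbf B)$. ∎

**Lemma 3.** Let $0=\tau_0<\tau_1<\cdots$ be random times with $\tau_k\ge k$. Suppose the elements $g_k=\mathbf X_{\tau_{k-1},\tau_k}$ satisfy
$$x^2EN_n(x)\le Cn\qquad(n\ge1,\ x>0).\tag{6}$$
Suppose the $p$-variation norms $V_k$ of $\mathbf X$ on the cells $[\tau_{k-1},\tau_k]$ are identically distributed, with $x^2P(V_1>x)\to0$. Then (V) holds.

*Proof.* Split each interval of a partition of $[0,n]$ into at most three parts: one union of whole cells, and two parts that each lie in a single cell. This gives
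$$\operatorname{var}_\delta(\mathbf X^n)^p\le3^{p-1}\Big(n^{-p/2}\sum_{k\le n}V_k^p+\int_0^\delta px^{p-1}N_n(x\sqrt n)\,dx\Big).$$
The integral has expectation at most $Cp\,\delta^{p-2}/(p-2)$. The first term tends to $0$ in probability, because $nP(V_1>\sqrt n)\to0$ and
$$n^{1-p/2}E(V_1\wedge\sqrt n)^p=n^{1-p/2}\int_0^{\sqrt n}px^{p-1}P(V_1>x)\,dx\to0 .\qquad∎$$

**Lemma 4.** Let $0\le\tau\le\sigma$ be finite random times. Let $\mathbf Y$ be a path with $\mathbf Y_{\sigma,\sigma+t}=\mathbf X_{\tau,\tau+t}$ for all $t\ge0$, and with finite $p$-variation (respectively $\gamma$-Hölder) norm on $[0,\sigma]$. If $\mathbf X^n$ converges in law uniformly and satisfies (V) (respectively (H)), then so does $\mathbf Y^n$, with the same limit.

*Proof.* For $t\ge\sigma$ we have $\mathbf Y_t=(\mathbf Y_\sigma\mathbf X_\tau^{-1})\mathbf X_{t-\sigma+\tau}$. The constant factor, the time shift and the initial segment all vanish under rescaling. By tightness of $\mathbf X^n$, the uniform distance between $\mathbf X^n$ and $\mathbf Y^n$ tends to $0$ in probability.

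By subadditivity, the modulus of $\mathbf Y^n$ exceeds that of $\mathbf X^n$ by at most $n^{-1/2}$ (respectively $n^{-1/q}$) times the norm of $\mathbf Y$ on $[0,\sigma]$. ∎

## 4. Proof of Theorem B

We use the ergodic case of [DR, Theorem 1]: for $d=1$, if $\xi_0$ is centred, square-integrable and satisfies (DR), then the rescaled polygonal process converges in law in $C[0,1]$ to a Brownian motion with variance $\Sigma$.

Since $|\xi_0\otimes v|=|\xi_0||v|$, condition (DR) says that $E_0S_n$ is Cauchy in $L^1(|\xi_0|\,dP)$. So there is an $\mathcal M_0$-measurable vector $\theta^*$ with
$$E|\xi_0||\theta^*|<\infty,\qquad E|\xi_0||E_0S_n-\theta^*|\to0,\qquad\Lambda=E[\xi_0\otimes\theta^*].$$

In the notation of Section 2, $\theta_k=(E_0S_{n-k})\circ\phi^k$. Thus the variables $|\xi_k||\theta_k|$ are uniformly integrable over all $k\le n$, and $K\le\kappa n$ for a constant $\kappa$. In particular $E|S_n|^2\le\kappa n$.

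As $E|a_0|<\infty$, Theorem D gives (6) with $\tau_k=k$. Lemma 3 then gives (V). By Lemma 2, it remains to prove convergence in the uniform topology.

**Step 1: $E|E_0S_n|=o(\sqrt n)$.** This is known [DM]; here is a short proof. We may assume $E|\xi_0|>0$.

Choose an $\mathcal M_0$-measurable unit vector $e$ with $\langle e,E_0S_n\rangle=|E_0S_n|$. Put $R=\varepsilon\sqrt n$, $D_k=\sum_{j=1}^k|\xi_j|$ and $h_k=\min(1,D_k/R)\,e$. Then
$$\Big|\sum_{k\le n}\langle e-h_{k-1},\xi_k\rangle\Big|\le R+\max_{k\le n}|\xi_k| .$$
So (4) gives
$$E|E_0S_n|\le R+E\max_{k\le n}|\xi_k|+R^{-1}\sum_{k\le n}E\big[|\xi_k||\theta_k|\mathbf 1\{D_{k-1}<R\}\big].$$
The second term is $o(\sqrt n)$ because $\xi_0\in L^2$. By the ergodic theorem, $P(D_{k-1}<R)\to0$ uniformly over $k\ge cn$, for each $c>0$. By uniform integrability, the last sum is $o(n)$. Now let $\varepsilon\to0$.

**Step 2: the first level.** For each $v\in\mathbb R^d$, the sequence $\langle v,\xi_k\rangle$ satisfies (DR). So the processes $n^{-1/2}S_{\lfloor nt\rfloor}$ are tight, with continuous limit points. For any limit point $B$, the process $\langle v,B\rangle$ is a Brownian motion with variance $v^{\mathsf T}\Sigma v$.

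Step 1 and the bound $E|S_n|^2\le\kappa n$ show that $B$ is a martingale in its own filtration. By polarization its bracket is $t\Sigma$. By Lévy's theorem, $B$ is a Brownian motion with covariance $\Sigma$.

**Step 3: the drift.** Fix $\delta>0$. Let $(z,l)$ be the reflection of $(\xi_k)_{k\le n}$ at radius $\lambda=\delta\sqrt n$. By Lemma 1,
$$E\sum_k|l_k|\le\kappa\sqrt n/(2\delta).\tag{7}$$
We claim that
$$\limsup_n\frac1nE\max_{k\le n}\Big|\sum_{j\le k}z_{j-1}\otimes\xi_j-k\Lambda\Big|\le(1+\kappa/2)\,\delta.\tag{8}$$

Apply Lemma 1 with $\rho=\delta n$ and $b_k=(\theta^*\mathbf 1\{|\theta^*|\le M\})\circ\phi^k$. Put $\epsilon_M=E|\xi_0||\theta^*-b_0|$. We have
$$\sum_{j\le k}z_{j-1}\otimes\xi_j=w_k+\sum_{j\le k}m_j-\sum_{j\le k}l_j\otimes b_j+\sum_{j\le k}\xi_j\otimes b_j .$$
The four terms are controlled as follows.

* $|w_k|\le\delta n$.
* By Lemma 1, $\limsup_n n^{-1}E\sum_j|m_j|\le\kappa\delta/2+\epsilon_M$.
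* By (7), $E\sum_j|l_j\otimes b_j|=O(\sqrt n)$.
* By the ergodic theorem, $E\max_{k\le n}\big|\sum_{j\le k}\xi_j\otimes b_j-kE[\xi_0\otimes b_0]\big|=o(n)$. Moreover $|E[\xi_0\otimes b_0]-\Lambda|\le\epsilon_M$.

Since $\epsilon_M\to0$ as $M\to\infty$, (8) follows.

**Step 4: Riemann sums.** Fix $J\ge1$ and put $t_i=\lfloor ni/J\rfloor$. For $t_i<j\le t_{i+1}$ write $j_-=t_i$ and $j_+=t_{i+1}$. Define
$$\mathbb S_k=\sum_{j\le k}S_{j-1}\otimes\xi_j,\qquad R^J_k=\sum_{j\le k}S_{j_-}\otimes\xi_j,\qquad O_J=\max_{i<J}\ \max_{t_i\le s\le t\le t_{i+1}}|S_{s,t}| .$$
Since $S_k=z_k+\sum_{j\le k}l_j$,
$$\mathbb S_k-R^J_k=\sum_{j\le k}z_{j-1}\otimes\xi_j+\sum_{j\le k}l_j\otimes S_{j,\,j_+\wedge k}-\sum_{j\le k}z_{j_-}\otimes\xi_j .\tag{9}$$

The second sum has norm at most $O_J\sum_j|l_j|$. The third has norm at most
$$\lambda O_J+\max_{c\le J}\Big|\sum_{i<c}z_{t_i}\otimes S_{t_i,t_{i+1}}\Big| .$$
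Subtracting from each $S_{t_i,t_{i+1}}$ its conditional mean given $\mathcal M_{t_i}$ turns the last sum into a martingale in $c$. By Doob's inequality and Step 1, the maximum has expectation at most
$$2\lambda\sqrt{\kappa n}+\lambda J\,o(\sqrt n)=2\delta\sqrt\kappa\,n+o(n).$$

By Step 2, $\lim_J\limsup_nP(O_J>c\sqrt n)=0$ for every $c>0$. Together with (7), (8) and (9), this gives
$$\limsup_{J}\limsup_nP\Big(\max_{k\le n}|\mathbb S_k-R^J_k-k\Lambda|>\varepsilon n\Big)\le C\delta/\varepsilon ,$$
where $C$ depends only on $\kappa$. The left side does not depend on $\delta$, so it is $0$.

For fixed $J$, Step 2 shows that $(n^{-1/2}S_{\lfloor nt\rfloor},n^{-1}R^J_{\lfloor nt\rfloor})$ converges in law to $B$ paired with its left-point Riemann sums of mesh $1/J$. As $J\to\infty$, these sums converge to $\int_0^tB\otimes dB$, uniformly in probability. By the standard approximation theorem [Bi, Theorem 3.2],
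$$(n^{-1/2}S_{\lfloor nt\rfloor},\,n^{-1}\mathbb S_{\lfloor nt\rfloor})_{t\le1}\quad\text{converges in law to}\quad\mathbf B^{\Sigma,\Lambda}.$$

Finally, $\mathbf X_k=(S_k,\mathbb S_k+\sum_{j\le k}a_j)$, and the ergodic theorem adds the drift $tEa_0$. Non-integer times contribute nothing in the limit, because $\max_{k\le n}\|\mathbf F_k\|_{p\text{-var}}=o_P(\sqrt n)$. ∎

## 5. Proofs of Theorem A and the Corollary

Put $\tau_k=T_1+\dots+T_k$ and
$$g_k=\mathbf e_k(T_k)=(Y_k,A_k),\qquad V_k=\|\mathbf e_k\|_{p\text{-var}},\qquad H_k=\|\mathbf e_k\|_\gamma .$$
By independence, the two tail conditions are equivalent, respectively, to
$$\max_{k\le n}V_k=o_P(n^{1/2})\qquad\text{and}\qquad\max_{k\le n}H_k=o_P(n^{1/q}).\tag{10}$$
Also $\tau_n/n\to\mu$ and $\max_{k\le n}T_k=o(n)$ a.s.

**Necessity.** Fix $\delta>0$. With probability tending to one, the first $\lfloor n/(2\mu)\rfloor$ cycles lie in $[0,n]$ and each lasts at most $\delta n$. Hölder convergence implies (H), and so implies the second relation in (10).

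For $p$-variation, the norm of $\mathbf X^n$ on any interval of length at most $\delta$ is bounded by $d_{p\text{-var}}(\mathbf X^n,\mathbf B)+\delta^{1/p}\|\mathbf B\|_{1/p}$. So convergence implies the first relation in (10).

**Uniform convergence.** Assume either relation in (10). Since $\sup_t\|\mathbf e_k(t)\|\le\min(V_k,H_kT_k^\gamma)$,
$$\max_{k\le n}\sup_t\|\mathbf e_k(t)\|=o_P(\sqrt n).\tag{11}$$

The i.i.d. pieces $\mathbf F_k(t)=(tY_k,tA_k)$ satisfy $\|(\mathbf F_k)_{s,t}\|^2\le3(t-s)\|g_k\|^2$, so Theorem B applies to them. Hence the rescaled walk $g_1\cdots g_{\lfloor nt\rfloor}$ converges in law to $\mathbf B^{\mu\Sigma,\mu\Theta}$.

Let $\nu(t)=\max\{k:\tau_k\le t\}$. Then $\nu(nt)/n\to t/\mu$ uniformly on $[0,1]$ a.s., and
$$\mathbf X_t=g_1\cdots g_{\nu(t)}\,\mathbf e_{\nu(t)+1}(t-\tau_{\nu(t)}).$$
With (11), this gives convergence in law of $\mathbf X^n$ to $\mathbf B^{\Sigma,\Theta}$ in the uniform topology.

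**Sufficiency in part 1.** Theorem D, with $\theta_k=0$, gives (6) for $(g_k)$. Apply Lemmas 3 and 2.

**Sufficiency in part 2.** We prove (H), using an idea of Hoffmann-Jørgensen [HJ]: a large increment made of small steps contains several large increments. For an integer interval $I$ put
$$\omega(I)=\max_{i<j\text{ in }I}\|g_{i+1}\cdots g_j\| .$$
By (6),
$$P(\omega(I)>x)\le C|I|/x^2.\tag{12}$$

Fix an integer $k>q/2$, and numbers $\varepsilon>0$ and $0<\delta<1/2$. For each power of two $m\le2\delta n$, put $x_m=\varepsilon n^{1/q}m^\gamma$, and consider the intervals $I=[im,(i+2)m]$ with $0\le i<n/m$. For each such $I$ define stopping times
$$\sigma_0=im,\qquad\sigma_{a+1}=\inf\{t\in\mathbb N:\ t>\sigma_a,\ \omega([\sigma_a,t])>x_m\}.$$
Call $I$ bad if $\sigma_k\in I$.

By the strong Markov property and (12), $I$ is bad with probability at most $(2Cm/x_m^2)^k$. So some interval is bad with probability at most
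$$C'\varepsilon^{-2k}\sum_m(m/n)^{2k/q-1}\le C''\varepsilon^{-2k}\delta^{2k/q-1}.$$

Suppose no interval is bad. Let $0\le u<u'\le n$ be integers with $u'-u\le\delta n$. Then $[u,u']$ lies in one of the intervals $I$, with $m<2(u'-u)$. Removing the factors $g_{\sigma_a}$, $1\le a<k$, from $g_{u+1}\cdots g_{u'}$ leaves at most $k$ products, each of norm at most $x_m$. Hence
$$\|g_{u+1}\cdots g_{u'}\|\le2k\varepsilon n^{1/q}(u'-u)^\gamma+k\max_{u<j\le u'}\|g_j\| .$$

A time interval $[s,t]\subset[0,n]$ consists of at most $t-s$ whole cycles and at most two partial ones. Each of these has an increment of norm at most $(t-s)^\gamma\max_{j\le n}H_j$. Therefore
$$\operatorname{hol}_\delta(\mathbf X^n)\le2k\varepsilon+(k+2)\,n^{-1/q}\max_{j\le n}H_j .$$
With (10), this proves (H). Lemma 2 completes the proof. ∎

**Proof of the Corollary.** Define $r\in(1,2)$ by $1/r=1-\gamma=1/2+1/q$. For any concatenation of pieces, subadditivity and Hölder's inequality give
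$$\|\mathbf X_{s,t}\|\le(t-s)^\gamma\Big(\sum_{i:\,(i-1,i)\cap(s,t)\ne\emptyset}\|\mathbf F_i\|_\gamma^r\Big)^{1/r}.\tag{13}$$

The excursions from the fixed state give i.i.d. cycles. Under either hypothesis, bounding $\|g_1\|$ by the sum of the norms of the pieces and conditioning on the chain gives $E\|g_1\|^2\le CET^2<\infty$. The cycle formula for the invariant law gives $EY=0$.

Under the first hypothesis, the same argument gives $EV_1^2\le CET^2$. Under the second, (13) and Hölder's inequality give $H_1^q\le T^{q/2}\sum_{i\le T}\|\mathbf F_i\|_\gamma^q$. Hence $EH_1^q\le CET^{1+q/2}$.

So Theorem A applies. Lemma 4 handles the segment before the first visit to the fixed state. ∎

## 6. Proof of Theorem C

### 6.1 Part 1

Use the natural filtration on the canonical space. Strong mixing implies ergodicity. Rio's inequality [Ri] states that
$$|\operatorname{Cov}(U,V)|\le2\int_0^{2\alpha}Q_UQ_V,$$
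where $\alpha$ is the mixing coefficient between $\sigma(U)$ and $\sigma(V)$. Apply it to $U=|\xi_0^i|\operatorname{sign}(E_0\xi_k^j)$ and $V=\xi_k^j$, for all coordinates $i,j$. This gives
$$\sum_{k\ge1}E|\xi_0||E_0\xi_k|\le4d^2\sum_{k\ge1}\int_0^{\alpha(k)}Q_{\xi_0}^2\le4d^2\int_0^1\alpha^{-1}Q_{\xi_0}^2<\infty .$$
So (DR) holds, and Theorem B applies.

### 6.2 Part 2

Write $H_i=\|\mathbf F_i\|_\gamma$. Since $2/q<1$, (M) implies $\int_0^1\alpha^{-1}Q^2<\infty$, and in particular $EH_0^2<\infty$. Also $|\xi_0|\le\|\mathbf F_0\|_{1/\gamma\text{-var}}\le H_0$.

So part 1 applies with $p=1/\gamma$. This gives uniform convergence. It also gives (6), and hence (12), for $g_i=\mathbf F_i(1)$. It remains to prove (H).

**The dividing scale.** Fix $\varepsilon,\eta\in(0,1)$. Let $\ell=\ell_n$ be the least positive integer with
$$\alpha(\ell)\le\eta\ell/n,\tag{14}$$
and put $v=\eta\ell/(2n)$. Since $\alpha(j)\to0$, we have $\ell=o(n)$ and $v\to0$.

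If $\ell\ge2$, minimality gives $\alpha(\ell-1)>\eta(\ell-1)/n\ge v$. So, whether or not $\ell=1$, we have $\alpha^{-1}(u)\ge\ell$ for $u\le v$. By (M), there are $\epsilon_n\to0$ with
$$Q(u)\le\epsilon_n\,\ell^{-1/2}u^{-1/q}\qquad(0<u\le v).\tag{15}$$

**Scales up to $\ell$.** Let $0\le s<t\le2n$ with $t-s\le\ell$. By (13), $\|\mathbf X_{s,t}\|\le Z^{1/r}(t-s)^\gamma$, where
$$Z=2\ell\,Q(v)^r+\sum_{i\le2n}H_i^r\,\mathbf 1\{H_i>Q(v)\}.$$
Use (15), together with $r<q$, $nv\le\ell$ and $r/2+r/q=1$:
$$EZ\le2\ell\,Q(v)^r+2n\int_0^vQ^r\le C\epsilon_n^r\,\ell^{1-r/2}v^{-r/q}=C\epsilon_n^r\,(2n/\eta)^{r/q}.$$
Hence, with probability tending to one,
$$\|\mathbf X_{s,t}\|\le\varepsilon n^{1/q}(t-s)^\gamma\quad\text{whenever }0\le s<t\le2n,\ t-s\le\ell.\tag{16}$$

**Scales above $\ell$.** Fix integers $k>q/2$ and $D$ with $D^\gamma\ge3k$. Let $0<\delta<1/D$. The constants $C$ below do not depend on $n,\varepsilon,\eta,\delta$.

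Put $m_j=D^j\ell$ and $x_j=\varepsilon n^{1/q}m_j^\gamma$. A *block of level $j\ge0$* is an interval $[im_j,(i+1)m_j]\subset[0,2n]$ with $i$ an integer. We consider only levels with $m_j\le D\delta n$. A block of level $j\ge1$ has $D$ children of level $j-1$.

Call a block $I$ of level $j$ *bad* if $\omega(I)>x_j$. Call it *critical* if $j\ge1$, it is bad, and none of its children is bad. On the event (16), no block of level $0$ is bad. So on that event, if some block is bad, then some block is critical.

Let $I$ be critical of level $j$, and put $y=x_j/(3k)$. Each child has $\omega\le D^{-\gamma}x_j\le y$. Scan the children from left to right. Collect them into a group until the group has $\omega>y$, then skip one child and start a new group.

Since $\omega$ is subadditive over adjacent intervals, a completed group has $\omega\le2y$. If fewer than $k$ groups were completed, we would have
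$$\omega(I)\le3(k-1)y+y<x_j,$$
a contradiction. So $I$ contains $k$ groups of consecutive children, each with $\omega>y$, separated by gaps of length at least $m_{j-1}\ge\ell$.

There are at most $D^{2k}$ ways to choose these groups. For each choice, the definition of $\alpha$ and (12) bound the probability by
$$(Cm_j/y^2)^k+(k-1)\alpha(\ell).$$
There are at most $2n/m_j$ blocks of level $j$. Summing the geometric series and using (14),
$$P(\text{some block is critical})\le C\sum_j\frac n{m_j}\Big(\varepsilon^{-2k}\Big(\frac{m_j}n\Big)^{2k/q}+\alpha(\ell)\Big)\le C\varepsilon^{-2k}\delta^{2k/q-1}+C\eta .$$

**Conclusion.** Suppose (16) holds and no block is bad. Let $[s,t]\subset[0,n]$ with $\ell<t-s\le\delta n$, and choose $j$ with $m_{j-1}<t-s\le m_j$. Then $[s,t]$ is covered by at most two adjacent blocks of level $j$. Its two fractional ends are controlled by (16). So
$$\|\mathbf X_{s,t}\|\le2x_j+2\varepsilon n^{1/q}\le(2D^\gamma+2)\,\varepsilon n^{1/q}(t-s)^\gamma .$$
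Shorter intervals are covered by (16). Therefore
$$\limsup_nP\big(\operatorname{hol}_\delta(\mathbf X^n)>(2D^\gamma+2)\varepsilon\big)\le C\varepsilon^{-2k}\delta^{2k/q-1}+C\eta .$$
Let $\eta\to0$ and then $\delta\to0$. This proves (H), and Lemma 2 gives part 2.

### 6.3 Part 3

Since (M) fails, we can choose $c>0$ and, recursively, numbers $u_k\in(0,1)$ such that, with
$$m_k=\bar\alpha^{-1}(u_k),\qquad b_k=\bar Q(u_k),\qquad n_k=\lceil4m_k/u_k\rceil,$$
we have
$$u_k^{2/q}m_kb_k^2\ge c\qquad\text{and}\qquad u_{k+1}\le1/n_k .$$
Then $u_k/5\le m_k/n_k\le u_k/4$ and $u_{k+1}\le u_k/4$. Consequently, for every $u\ge0$,
$$\sum_{k:\,u_k\le u}m_k/n_k\le u/2.\tag{17}$$

**Construction.** Let $\zeta_{k,i}$, for $k\ge1$ and $i\in\mathbb Z$, be independent symmetric variables in $\{-1,0,1\}$ with $P(\zeta_{k,i}\neq0)=1/n_k$. The mark $(k,i)$ has *type* $k$. It is *active at time $t$* if $\zeta_{k,i}\ne0$ and $i\le t<i+m_k$. By (17), a.s. only finitely many marks are active at each time.

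Put $\xi_t=b_k\zeta_{k,i}$, where $(k,i)$ is the lexicographically largest mark active at $t$. Put $\xi_t=0$ if no mark is active.

The list of types, ages and signs of the active marks is a stationary Markov chain on a countable set. It is irreducible, since every state communicates with the empty list. The variable $\xi_t$ is a function of this chain and has a symmetric law.

**Tails.** If $|\xi_0|>\bar Q(u)$, then a mark of some type $k$ with $u_k<u$ is active at time $0$. By (17), this has probability at most $u$. So $Q\le\bar Q$. In particular $\xi_0\in L^2$ and $E\xi_0=0$.

**Mixing.** Fix $j\ge1$. Let $\mathcal E$ be the event that some mark $(k,i)$ with $i\le0$ is active at time $j$. This requires $m_k>j$, that is, $u_k<\bar\alpha(j)$. By (17), $P(\mathcal E)\le\bar\alpha(j)/2$.

The past $(\xi_t)_{t\le0}$ depends only on marks with $i\le0$. Outside $\mathcal E$, the future $(\xi_t)_{t\ge j}$ coincides with a function of the marks with $i\ge1$. Hence $\alpha(j)\le2P(\mathcal E)\le\bar\alpha(j)$.

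**Failure of (H).** Fix $k$, and write $n=n_k$ and $m=m_k$. Consider two independent events.

* No mark of type greater than $k$ is active during $[1,n]$. By (17), the complement has probability at most $n\sum_{k'>k}m_{k'}/n_{k'}\le nu_{k+1}/2\le1/2$.
* Exactly one of the variables $\zeta_{k,i}$, $1-m<i\le n$, is nonzero, and its index lies in $[1,n-m]$. This has probability at least $(1-m/n)(1-1/n)^{2n}\ge3/64$.

When both occur, $m$ consecutive steps in $[1,n]$ all equal $b_k$ or all equal $-b_k$. Then
$$\operatorname{hol}_{m/n}(\mathbf X^n)\ge n^{-1/q}m^{1-\gamma}b_k=(m/n)^{1/q}m^{1/2}b_k\ge5^{-1/q}\sqrt c .$$
This happens with probability at least $3/128$ for every $k$, and $m_k/n_k\to0$. So (H) fails, already at the first level. By Lemma 2 there is no Brownian limit in $\gamma$-Hölder topology. ∎

## References

* [BBOS] J. Bäumler, N. Berger, T. Orenshtein, M. Slowik, *Invariance principles for rough walks in random conductances*, arXiv:2603.18748.
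* [BFH] E. Breuillard, P. Friz, M. Huesmann, *From random walks to rough paths*, Proc. Amer. Math. Soc. 137 (2009).
* [Bi] P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.
* [Br] R. Bradley, *On quantiles and the central limit question for strongly mixing sequences*, J. Theoret. Probab. 10 (1997).
* [CF] I. Chevyrev, P. Friz, *Canonical RDEs and general semimartingales as rough paths*, Ann. Probab. 47 (2019).
* [DM] J. Dedecker, F. Merlevède, *Necessary and sufficient conditions for the conditional central limit theorem*, Ann. Probab. 30 (2002).
* [DMR] P. Doukhan, P. Massart, E. Rio, *The functional central limit theorem for strongly mixing processes*, Ann. Inst. H. Poincaré Probab. Statist. 30 (1994).
* [DOP] J.-D. Deuschel, T. Orenshtein, N. Perkowski, *Additive functionals as rough paths*, Ann. Probab. 49 (2021).
* [DR] J. Dedecker, E. Rio, *On the functional central limit theorem for stationary processes*, Ann. Inst. H. Poincaré Probab. Statist. 36 (2000).
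* [EFO] M. Engel, P. Friz, T. Orenshtein, *Nonlinear effects within invariance principles*, arXiv:2402.13748.
* [EKP] H. Elad Altman, T. Klose, N. Perkowski, *A rough functional Breuer–Major theorem*, arXiv:2602.16615.
* [FK] P. Friz, Y. Kifer, *Almost sure diffusion approximation in averaging via rough paths theory*, arXiv:2111.05390.
* [FV] P. Friz, N. Victoir, *Multidimensional Stochastic Processes as Rough Paths*, Cambridge University Press, 2010.
* [Gi] D. Giraudo, *Hölderian weak invariance principle for stationary mixing sequences*, arXiv:1409.8169.
* [GŁ] R. Ghomrasni, R. Łochowski, *The play operator, the truncated variation and the generalisation of the Jordan decomposition*, arXiv:1311.6405.
* [GM] M. Galton, I. Melbourne, *Iterated invariance principle for slowly mixing dynamical systems*, arXiv:2004.13398.
* [HJ] J. Hoffmann-Jørgensen, *Sums of independent Banach space valued random variables*, Studia Math. 52 (1974).
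* [KKM] A. Korepanov, Z. Kosloff, I. Melbourne, *Deterministic homogenization under optimal moment assumptions for fast-slow systems. Part 1*, arXiv:2006.11422.
* [KZ] V. Kovač, P. Zorin-Kranich, *Variational estimates for martingale paraproducts*, arXiv:1812.09763.
* [LS] O. Lopusanschi, D. Simon, *Area anomaly in the rough path Brownian scaling limit of hidden Markov walks*, arXiv, September 2017.
* [MSZ] M. Mirek, E. Stein, P. Zorin-Kranich, *Jump inequalities via real interpolation*, arXiv:1808.04592.
* [Or] T. Orenshtein, *Rough invariance principle for delayed regenerative processes*, arXiv:2101.05222.
* [Ri] E. Rio, *Covariance inequalities for strongly mixing processes*, Ann. Inst. H. Poincaré Probab. Statist. 29 (1993).
* [RS] A. Račkauskas, C. Suquet, *Necessary and sufficient condition for the Lamperti invariance principle*, Theory Probab. Math. Statist. 68 (2004).
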